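\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\vep}{\varepsilon}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\umdim}{\overline{\mathrm{mdim}_M}\,}
\newcommand{\lmdim}{\underline{\mathrm{mdim}_M}\,}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Between zero and full metric mean dimension]{Generic homeomorphisms oscillate between\\ zero and full metric mean dimension}
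\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Metric mean dimension; Generic homeomorphism; Topological conjugacy.}
\subjclass[2020]{Primary: 37C45, 37C20. Secondary: 37B40, 37C15.}

\begin{document}

\begin{abstract}
We determine both metric mean dimensions of a $C^0$-generic homeomorphism of a compact boundaryless topological manifold of dimension $n\ge2$, for an arbitrary compatible distance. The lower one is zero, and the upper one is given by a formula in terms of the local packing numbers of the space. For a Riemannian distance we find the sharp range of oscillation of the entropy at scale $\vep$ between $0$ and $n|\log\vep|$. We also prove that every homeomorphism is conjugate, by a homeomorphism close to the identity, to one whose entropy at scale $\vep$ grows more slowly than any prescribed function tending to infinity.
\end{abstract}

\maketitle

\section{Introduction}

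Let $h(f,\vep)$ be the exponential growth rate of the number of orbits of a map $f$ that can be told apart at resolution $\vep$. By a theorem of K.~Yano \cite{Yano}, $h(f,\vep)$ tends to infinity as $\vep\to0$ when $f$ is a $C^0$-generic homeomorphism of a compact manifold of dimension $n\ge2$. The lower and upper metric mean dimensions of E.~Lindenstrauss and B.~Weiss \cite{LW} compare the speed of this divergence with $|\log\vep|$. M.~Carvalho, F.~Rodrigues and P.~Varandas \cite[Theorem~A]{CRV} proved that the upper one is generically equal to $n$, on a smooth manifold with a distance for which the charts are bi-Lipschitz. They left open the case of the lower metric mean dimension, as well as the role of the distance.

\smallskip

Their theorem has since been carried to other spaces of maps. G.~Lacerda and S.~Roma\~na \cite{LR} proved it for conservative homeomorphisms. K.~Karasov\'a, M.~Kowalewski and P.~Oprocha \cite{KKO} treated chain transitive continuous maps on a class of continua with convex metrics. They bounded the generic upper metric mean dimension from below by the infimum of the lower box dimensions of open sets, and showed that on the interval the generic lower metric mean dimension is zero. For homeomorphisms of Riemannian manifolds, J.~Acevedo, S.~Roma\~na and R.~Arias \cite{ARA} obtained every admissible pair of lower and upper values by perturbing diffeomorphisms.

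\smallskip

In this work we compute the two generic values for every compatible distance on every compact boundaryless topological manifold of dimension $n\ge2$. The lower value is always zero, so a generic homeomorphism has no metric mean dimension. The upper value is obtained by averaging, against the invariant measures, the logarithm of the number of $\vep$-separated points in small balls. In the Riemannian case we go beyond the first order: generically both $h(f,\vep)$ and $n|\log\vep|-h(f,\vep)$ tend to infinity, and each does so arbitrarily slowly along a suitable sequence of scales.

\smallskip

To show that $h(f,\vep)$ is generically small at some scales one needs a dense set of maps for which it grows slowly. Maps of finite entropy would do. They are supplied by smoothing theory when $n\le3$ (cf.\ \cite{Mun}) and by D.~Sullivan's bi-Lipschitz approximation when $n\ge5$ \cite{Sul}, but these tools break down in dimension four \cite{DS}. We prove instead, by an elementary argument valid in all dimensions, that no change of the dynamics is needed: \emph{every} homeomorphism becomes as slow as we wish after a small change of coordinates.

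\smallskip

This last result is related to the problem of finding a distance whose metric mean dimension equals the mean dimension, for which we refer to \cite{LT,GPW}. For finite-dimensional systems such a distance exists, as D.~Burguet and R.~Shi \cite[Appendix]{BS} deduced from the factors of finite entropy built by Lindenstrauss \cite{Lin}. That argument gives no control of the geometry of the resulting metric space. Ours produces a distance isometric to any one given in advance. The main difficulty comes from the periodic points, about which we assume nothing. It is dealt with in Section~\ref{sec:boxes}.

\section{Upper and lower metric mean dimension}\label{sec:def}

Throughout, $X$ is a compact boundaryless topological manifold of dimension $n\ge1$, and $d$ is any distance inducing its topology. We write $B(x,\delta)$ for open balls. The homeomorphisms of $X$ form a topological group $\Homeo(X)$, which is complete for the metric
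$$D(f,g)=\max_{x\in X}\,\max\big\{d(f(x),g(x)),\,d(f^{-1}(x),g^{-1}(x))\big\}.$$
For $f\in\Homeo(X)$ put $d_m(x,y)=\max_{0\le i<m}d(f^i(x),f^i(y))$. Let $s(f,m,\vep)$ be the largest cardinality of an \emph{$(m,\vep)$-separated} set, that is, a set whose distinct points satisfy $d_m(x,y)>\vep$.

\begin{definition}
Set $h(f,\vep)=\limsup_{m\to\infty}\frac1m\log s(f,m,\vep)$. The \emph{lower} and \emph{upper metric mean dimensions} are
$$\lmdim(X,f,d)=\liminf_{\vep\to0}\frac{h(f,\vep)}{|\log\vep|},\qquad
\umdim(X,f,d)=\limsup_{\vep\to0}\frac{h(f,\vep)}{|\log\vep|}.$$
A \emph{gauge} is a positive function $\omega(\vep)$, defined for small $\vep>0$, which tends to $+\infty$ as $\vep\to0$.
\end{definition}

Let $\alpha$ be a finite partition of $X$. The \emph{$\alpha$-name of length $m$} of a point $x$ is the list of the elements of $\alpha$ containing $x,f(x),\dots,f^{m-1}(x)$. The number $W(f,\alpha,m)$ of such names is submultiplicative in $m$, so
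$$H(f,\alpha):=\lim_{m\to\infty}\frac1m\log W(f,\alpha,m)=\inf_{m\ge1}\frac1m\log W(f,\alpha,m).$$
We will use the following elementary properties.

\begin{enumerate}
\item $H(f,\alpha\vee\beta)\le H(f,\alpha)+H(f,\beta)$, and $H(\theta f\theta^{-1},\theta(\alpha))=H(f,\alpha)$ for $\theta\in\Homeo(X)$.
\smallskip
\item If all the elements of $\alpha$ have diameter at most $\vep$, then $h(f,\vep)\le H(f,\alpha)$.
\smallskip
\item If $h(f,\vep)<a$, then $h(g,3\vep)<a$ for every $g$ close enough to $f$. Indeed, choose $m$ with $s(f,m,\vep)<e^{am}$ and split $X$ into $s(f,m,\vep)$ sets of $d_m$-diameter at most $2\vep$. For $g$ close to $f$ these sets have diameter at most $3\vep$ in the metric $d_m$ of $g$. Hence $s(g,\ell m,3\vep)\le s(f,m,\vep)^\ell$ for all $\ell$.
\smallskip
\item Every number $a$ strictly between the two metric mean dimensions equals $h(f,\vep)/|\log\vep|$ for arbitrarily small values of $\vep$. Indeed, $u(t)=h(f,e^{-t})$ is nondecreasing, and there are arbitrarily large $t_1<t_2$ with $u(t_1)>at_1$ and $u(t_2)<at_2$. The supremum of $\{t\in[t_1,t_2]\colon u(t)\ge at\}$ then solves $u(t)=at$.
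\end{enumerate}

For $Y\subset X$, let $N(Y,\vep)$ be the largest cardinality of a subset of $Y$ whose distinct points are more than $\vep$ apart. The function $x\mapsto N(B(x,\delta),\vep)$ is bounded and lower semicontinuous.

\begin{definition}
With $\mu$ ranging over the $f$-invariant Borel probability measures, set
$$\Lambda(f,\delta,\vep)=\sup_\mu\int\log N(B(x,\delta),\vep)\,d\mu(x),\qquad
\Delta(X,f,d)=\inf_{\delta>0}\,\limsup_{\vep\to0}\frac{\Lambda(f,\delta,\vep)}{|\log\vep|}.$$
\end{definition}

The number $\Delta(X,f,d)\in[0,+\infty]$ depends on $f$ only through its set of invariant measures. In terms of lower and upper box dimensions,
\begin{equation}\label{eq:box}
n\ \le\ \inf_{U\ne\emptyset\text{ open}}\underline{\dim}_B\,U\ \le\ \Delta(X,f,d)\ \le\ \overline{\dim}_B\,X.
\end{equation}
The first inequality holds because the lower box dimension of a compact metric space is at least its topological dimension \cite{PS}. For the second one, note that there are finitely many balls of radius $\delta/2$ such that every ball of radius $\delta$ contains one of them. The third one is clear.

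\section{Main results}

Our first result identifies both metric mean dimensions of a generic homeomorphism. It requires no smooth structure and no condition on the distance.

\begin{maintheorem}\label{thm:A}
Let $X$ be a compact boundaryless topological manifold of dimension $n\ge2$, let $d$ be a compatible distance and let $\omega$ be a gauge. There is a residual set $\mathfrak R\subset\Homeo(X)$ such that every $f\in\mathfrak R$ satisfies
$$\lmdim(X,f,d)=0,\qquad \umdim(X,f,d)=\Delta(X,f,d)\qquad\text{and}\qquad
\liminf_{\vep\to0}\frac{h(f,\vep)}{\omega(\vep)}=0.$$
\end{maintheorem}

By \eqref{eq:box}, the generic upper value is always at least $n$. It equals the box dimension of $X$ whenever all nonempty open sets have the same box dimension, so Theorem~\ref{thm:A} contains \cite[Theorem~A]{CRV}. For a general distance there need not be a constant generic value (see Remark~\ref{rmk:example}). By property (4), the limit values of $h(f,\vep)/|\log\vep|$ generically fill the interval $[0,\Delta(X,f,d)]$.

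\medskip

For a Riemannian distance every map satisfies $0\le h(f,\vep)\le n|\log\vep|+O(1)$. The next result tells exactly how close a generic homeomorphism comes to these two bounds.

\begin{maintheorem}\label{thm:B}
Let $X$ be a compact connected boundaryless Riemannian manifold of dimension $n\ge2$, with its Riemannian distance, and let $\omega$ be a gauge. For every $f$ in a residual subset of $\Homeo(X)$,
\begin{equation}\label{eq:B1}
\lim_{\vep\to0}h(f,\vep)=\lim_{\vep\to0}\big(n|\log\vep|-h(f,\vep)\big)=+\infty
\end{equation}
and
\begin{equation}\label{eq:B2}
\liminf_{\vep\to0}\frac{h(f,\vep)}{\omega(\vep)}=\liminf_{\vep\to0}\frac{n|\log\vep|-h(f,\vep)}{\omega(\vep)}=0.
\end{equation}
\end{maintheorem}

The theorem of \cite{CRV} is the vanishing of the second limit in \eqref{eq:B2} for $\omega(\vep)=|\log\vep|$. By \eqref{eq:B1}, the gauge cannot be replaced by a bounded function in either limit.

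\medskip

Both theorems rely on the following statement, which involves no genericity.

\begin{maintheorem}\label{thm:C}
Let $X$ be a compact boundaryless topological manifold, let $d$ be a compatible distance and let $\omega$ be a gauge. For every $f\in\Homeo(X)$ there is $\theta\in\Homeo(X)$, arbitrarily close to the identity, such that
$$h(\theta f\theta^{-1},\vep)\le\omega(\vep)\qquad\text{for all sufficiently small }\vep>0.$$
In particular, every homeomorphism of $X$ is topologically conjugate to one whose upper metric mean dimension with respect to $d$ is zero.
\end{maintheorem}

Again $\omega$ cannot be taken bounded, since infinite topological entropy is preserved by conjugacy. Theorem~\ref{thm:C} shows that the infimum of $\umdim(X,f,\rho)$ over the compatible distances $\rho$ is attained by the distance $\rho(x,y)=d(\theta(x),\theta(y))$, which is isometric to $d$. Together with Theorem~\ref{thm:A}, it also shows that $f\mapsto\umdim(X,f,d)$ is nowhere continuous when $n\ge2$. This was noted in \cite[Section~3]{CRV} for manifolds on which diffeomorphisms are dense.

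\begin{remark}
The upper mean Hausdorff dimension never exceeds the lower metric mean dimension \cite[Proposition~3.2]{LT}. By Theorem~\ref{thm:A} it is therefore zero for generic homeomorphisms. Consequently the assertion in \cite{Ace} that it equals $n$ on a residual set cannot hold.
\end{remark}

Sections~\ref{sec:thin} and~\ref{sec:boxes} prepare the proof of Theorem~\ref{thm:C}, which is given in Section~\ref{sec:proofC}. The remaining sections prove Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Thin sets}\label{sec:thin}

Our changes of coordinates will stretch neighborhoods of certain hypersurfaces. In this section we place these hypersurfaces so that only almost periodic orbits can visit them often. Putting the iterates of a boundary in general position is an idea of \cite{Kul,Lin}. Here it has to be done by a homeomorphism of the ambient manifold.

\begin{definition}
A compact set $A\subset X$ is \emph{$q$-thin} for $f\in\Homeo(X)$ if no orbit $\{f^i(x)\colon i\in\ZZ\}$ contains more than $q$ distinct points of $A$. It is \emph{thin} if it is $q$-thin for some $q\in\mathbb N$.
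\end{definition}

Compact subsets and finite unions of thin sets are thin. Notice that a thin set may contain periodic points.

\begin{lemma}\label{le:thin}
Let $f\in\Homeo(X)$ and let $A\subset X$ be compact and nowhere dense. Then $\gamma(A)$ is $n$-thin for $f$ for every $\gamma$ in a residual subset of $\Homeo(X)$.
\end{lemma}

\begin{proof}
Fix integers $k_0,\dots,k_n$. The set of points $x$ such that $f^{k_0}(x),\dots,f^{k_n}(x)$ are distinct is open. It is a countable union of compact sets $K$, each contained in an open set $U$ homeomorphic to $\RR^n$ whose images $f^{k_0}(U),\dots,f^{k_n}(U)$ are pairwise disjoint. So it is enough to show that, for each such $K$, the open set
$$\mathcal G=\Big\{\gamma\in\Homeo(X)\colon\ K\cap\bigcap_{i=0}^n f^{-k_i}(\gamma(A))=\emptyset\Big\}$$
is dense.

Take any $\gamma$ and identify $U$ with $\RR^n$. The sets $A_i=U\cap f^{-k_i}(\gamma(A))$ are closed and nowhere dense in $U$. For small $r>0$ and $0\le i\le n$, consider the tiling of $\RR^n$ by closed cubes of side $r$ whose vertices have coordinates in $r(\ZZ+\frac{i}{n+1})$. Let $G_i$ be the set of points having some coordinate at distance less than $\frac r{2n+2}$ from $r(\ZZ+\frac{i}{n+1})$. One coordinate cannot serve for two values of $i$, and there are only $n$ coordinates. Thus $G_0\cap\dots\cap G_n=\emptyset$.

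In each cube of the $i$th tiling that meets $K$, choose an interior point outside $A_i$. Push radially away from this point, keeping the boundary of the cube fixed, until the part of $A_i$ in the cube lies in $G_i$. This defines a compactly supported homeomorphism $\gamma_i$ of $U$ with $K\cap\gamma_i(A_i)\subset G_i$. Let $\gamma'$ be equal to $f^{k_i}\gamma_if^{-k_i}$ on $f^{k_i}(U)$, for each $i$, and to the identity elsewhere. Then
$$K\cap f^{-k_i}(\gamma'\gamma(A))=K\cap\gamma_i(A_i)\subset G_i\qquad(0\le i\le n),$$
so $\gamma'\gamma\in\mathcal G$. Finally, $\gamma'$ tends to the identity as $r\to0$.
\end{proof}

\begin{lemma}\label{le:periodic}
Let $A$ be $q$-thin for $f$, let $M\ge2$ be an integer and put $T=M^2$. For every $r>0$ there is a neighborhood $V(r)$ of $A$ with the following property. If $f^i(x)\in V(r)$ for more than $qM$ times $0\le i<T$, then $d_T(x,y)<r$ for some periodic point $y$ of period less than $M$.
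\end{lemma}

\begin{proof}
Otherwise there is, for each $j$, a point $x_j$ which violates the conclusion for the $1/j$-neighborhood of $A$. Along a subsequence, the sets of visiting times coincide and $x_j$ converges to a point $y$. Then $f^i(y)\in A$ for more than $qM$ times $0\le i<T$. Split $\{0,\dots,T-1\}$ into $M$ blocks of length $M$. One block contains more than $q$ of these times, and by thinness two of them give the same point of $A$. So $y$ is periodic with period less than $M$. As $d_T(x_j,y)\to0$, this is a contradiction.
\end{proof}

\section{Box partitions}\label{sec:boxes}

In this section we prove a local version of Theorem~\ref{thm:C}. We use the maximum norm $\|\cdot\|$ on $\RR^n$. A \emph{cube} $Q\subset X$ is the image of $[0,1)^n$ under a given homeomorphism from $\RR^n$ onto an open subset of $X$, which we use as a system of coordinates. The \emph{size} of a subset of $Q$ is its diameter in these coordinates, while the word diameter refers to $d$.

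\begin{definition}
The cube $Q$ is \emph{adapted} to $f$ if the sets $\{x\in[0,1]^n\colon x_i=t\}$, for $1\le i\le n$ and rational $t\in[0,1]$, are thin for $f$. A \emph{box} is a nonempty set $\prod_i[a_i,b_i)\subset Q$ with rational $a_i,b_i$. A \emph{box partition} is a finite partition of $X$ consisting of $X\setminus Q$ and of boxes. A homeomorphism of $X$ \emph{respects} a box partition if it maps the interior of each box onto itself and fixes all other points.
\end{definition}

The homeomorphisms that respect a box partition form a closed subgroup of $\Homeo(X)$. They preserve each element of the partition, and they respect every coarser box partition.

Put $\nu=2^n+1$. For every box partition $\beta$ there is $r(\beta)>0$ such that
\begin{equation}\label{eq:mult}
\text{each ball of radius $r(\beta)$ meets at most $\nu$ elements of $\beta$.}
\end{equation}
Indeed, a box whose closure contains a point $x$ includes, near $x$, one of the $2^n$ open orthants with vertex $x$. Hence every point has a neighborhood meeting at most $\nu$ elements of $\beta$, and \eqref{eq:mult} follows by compactness.

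\subsection{One scale}

The next proposition is the key step. Its point is that the constant $c$ does not depend on $\eta$.

\begin{proposition}\label{prop:refine}
Set $c=2+\log(2\cdot3^n\nu)$. Let $Q$ be adapted to $f$, let $\alpha$ be a box partition and let $\eta>0$. There are a box partition $\alpha'$ refining $\alpha$ and a homeomorphism $\tau$ respecting $\alpha$ such that:
\begin{itemize}
\item[(a)] each box of $\alpha'$ has at most half the size of the box of $\alpha$ containing it;
\item[(b)] $\tau(P')$ has size at most $\eta$ for every box $P'$ of $\alpha'$;
\item[(c)] $H(f,\alpha')\le H(f,\alpha)+c$.
\end{itemize}
\end{proposition}

The map $\tau$ will shrink most of each box towards its center and stretch a collar of the boundary. The stretching is shared among many nested collars, each much thinner than the previous one. An orbit segment that often enters one collar looks periodic at the resolution of all the wider ones. Consequently each segment is sensitive to only one collar.

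\begin{proof}
On each box $P$ of $\alpha$ we use the affine coordinates $z$ that identify $P$ with $[-1,1)^n$. Distances measured in $z$ are not smaller than those in the coordinates of $Q$. Fix an integer $k\ge\max\{2,5/\eta\}$.

\medskip
\noindent\textbf{Step 1: The construction.} Let $\frac12<s_1<\dots<s_{k-1}<1$ be rational numbers, to be specified in Step~2, and put $s_0=0$, $s_k=1$. Let $\rho\colon[0,1]\to[0,1]$ be the piecewise affine homeomorphism with $\rho(s_l)=l/k$. In each box of $\alpha$ define
$$\tau(z)=\rho(\|z\|)\,\frac z{\|z\|},\qquad\tau(0)=0,$$
and extend $\tau$ by the identity. Then $\tau$ respects $\alpha$.

For $0\le l\le k-1$, let $\beta_l$ be the box partition obtained by cutting every box of $\alpha$ along the hyperplanes
$$z_i=t,\qquad 1\le i\le n,\quad t\in\tfrac1k\ZZ\cup\{\pm s_1,\dots,\pm s_l\}.$$
Call $[-s_1,s_1)^n$ the \emph{core} of a box of $\alpha$. We get $\alpha'$ from $\beta_{k-1}$ by merging the boxes inside each core into the $2^n$ boxes determined by the hyperplanes $z_i=0$. Clearly (a) holds. Whatever the numbers $s_l$, each of the partitions $\beta_l$ and $\alpha'$ has at most
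$$L=(4k)^n\,\#\alpha$$
elements.

The image of a core lies in $[-\frac1k,\frac1k]^n$. Let $P'$ be a box of $\alpha'$ outside the cores. On $P'$ each $|z_i|$ stays in a single interval $[s_{l_i},s_{l_i+1}]$, so $\|z\|$ stays in $[s_l,s_{l+1}]$, where $l=\max_il_i\ge1$. For $z,w\in P'$ we have $\|z-w\|\le1/k$ and $\|z\|>1/2$, and therefore
$$\|\tau(z)-\tau(w)\|\le\big|\rho(\|z\|)-\rho(\|w\|)\big|+\Big\|\frac z{\|z\|}-\frac w{\|w\|}\Big\|\le\frac1k+\frac{2\|z-w\|}{\|z\|}\le\frac5k.$$
This proves (b).

\medskip
\noindent\textbf{Step 2: The choice of the collars.} Since $Q$ is adapted, the union $A$ of the boundaries of the boxes of $\alpha$ is $q$-thin for some $q$. Choose $M\ge2$ so large that $T=M^2$ satisfies
\begin{equation}\label{eq:M}
W(f,\alpha,T)\le e^{T(H(f,\alpha)+1)}\qquad\text{and}\qquad kM\,L^{(q+\nu)M}\le e^T.
\end{equation}
This choice does not involve the numbers $s_l$. For $1\le l\le k-1$, let $C_l$ be the union, over the boxes of $\alpha$, of the collars $\{s_l\le\|z\|\le1\}$. Put $C_k=\emptyset$.

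We select $s_1,\dots,s_{k-1}$ in this order. Once $s_1,\dots,s_{l-1}$ are known, so are $\beta_{l-1}$ and the radius $r_l=r(\beta_{l-1})$ of \eqref{eq:mult}. We then take $s_l$ so close to $1$ that $C_l$ is contained in the neighborhood $V(r_l)$ of $A$ given by Lemma~\ref{le:periodic}.

\medskip
\noindent\textbf{Step 3: Counting names.} All names below have length $T$. The \emph{depth} of a point $x$ is the largest $l\in\{1,\dots,k-1\}$ such that $f^i(x)\in C_l$ for more than $qM$ times $0\le i<T$. If there is no such $l$, the depth is $0$. For a point $x$ of depth $l$, call a time $i$ \emph{exceptional} if $f^i(x)\in C_{l+1}$. There are at most $qM$ exceptional times. Hence there are at most
$$2^TL^{qM}$$
possibilities for the set of these times together with the elements of $\alpha'$ visited at them. It remains to count the possibilities for the rest of the $\alpha'$-name.

Suppose that $x$ has depth $0$. At a non-exceptional time, $f^i(x)$ lies in $X\setminus Q$ or in a core. Its element of $\alpha$ then leaves at most $2^n$ choices for its element of $\alpha'$. This gives at most $2^{nT}W(f,\alpha,T)$ possibilities.

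Suppose now that $x$ has depth $l\ge1$. By Step~2 there is a periodic point $y$, of period less than $M$, with $d_T(x,y)<r_l$. Let $S_i$ be the set of elements of $\beta_{l-1}$ that meet $B(f^i(y),r_l)$. By \eqref{eq:mult}, $S_i$ has between $1$ and $\nu$ members, so it takes one of at most $L^\nu$ values. The sequence $(S_i)$ has period less than $M$, so at most $ML^{\nu M}$ such sequences occur. As $f^i(x)$ lies in a member of $S_i$, the points of depth $l$ have at most $ML^{\nu M}\nu^T$ different $\beta_{l-1}$-names.

Each element of $\beta_{l-1}$ contains at most $3^n$ elements of $\beta_l$. Thus the points of depth $l$ have at most $ML^{\nu M}(3^n\nu)^T$ different $\beta_l$-names. The remaining cuts $z_i=\pm s_j$, with $j>l$, do not separate points outside $C_{l+1}$. So at a non-exceptional time the element of $\beta_l$ determines the element of $\beta_{k-1}$, and hence that of $\alpha'$.

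Summing over the $k$ depths and using \eqref{eq:M}, we obtain
\begin{align*}
W(f,\alpha',T)&\le2^TL^{qM}\Big(2^{nT}\,W(f,\alpha,T)+(k-1)ML^{\nu M}(3^n\nu)^T\Big)\\
&\le kML^{(q+\nu)M}\,(2\cdot3^n\nu)^T\,W(f,\alpha,T)\ \le\ e^{T(H(f,\alpha)+c)}.
\end{align*}
Since $H(f,\alpha')\le\frac1T\log W(f,\alpha',T)$, this proves (c).
\end{proof}

\subsection{All scales}

\begin{proposition}\label{prop:local}
Let $Q$ be adapted to $f$, let $\omega$ be a gauge and let $\cN$ be a neighborhood of the identity. There is $\theta\in\cN$, equal to the identity outside $Q$, with the following property. For every small enough $\vep>0$ there is a box partition $\alpha$ such that $H(f,\alpha)\le\omega(\vep)$ and $\mathrm{diam}\,\theta(P)\le\vep$ for every box $P$ of $\alpha$.
\end{proposition}

\begin{proof}
Take a box partition $\alpha_0$ whose boxes are so small that every homeomorphism respecting it belongs to $\cN$. Choose $\vep_1>\vep_2>\cdots$ tending to $0$ such that
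\begin{equation}\label{eq:scales}
\omega(\vep)\ge H(f,\alpha_0)+c\,(j+1)\qquad\text{whenever }0<\vep\le\vep_j.
\end{equation}
Let $\theta_0$ be the identity. Given $\alpha_{j-1}$ and $\theta_{j-1}$, choose $\eta>0$ such that $\theta_{j-1}$ maps subsets of $Q$ of size at most $\eta$ to sets of diameter at most $\vep_j$. Proposition~\ref{prop:refine}, applied to $\alpha_{j-1}$ and $\eta$, gives a partition $\alpha_j$ and a homeomorphism $\tau_j$. Put $\theta_j=\theta_{j-1}\tau_j$. Then $H(f,\alpha_j)\le H(f,\alpha_0)+cj$, and every box $P$ of $\alpha_j$ has size at most $2^{-j}$ and satisfies $\mathrm{diam}\,\theta_j(P)\le\vep_j$.

For $i>j\ge1$, the map $\theta_j^{-1}\theta_i=\tau_{j+1}\cdots\tau_i$ respects $\alpha_j$. So $\theta_i(P)=\theta_j(P)$ for every box $P$ of $\alpha_j$, and $d(\theta_i(x),\theta_j(x))\le\vep_j$ for all $x$. For the same reason, $\theta_i^{-1}(x)$ and $\theta_j^{-1}(x)$ either coincide or lie in one box of $\alpha_j$. Thus $(\theta_j)$ is a Cauchy sequence for $D$. Its limit $\theta$ respects $\alpha_0$, so $\theta\in\cN$. Moreover, for every box $P$ of $\alpha_j$ the set $\theta(P)$ lies in the closure of $\theta_j(P)$, and so has diameter at most $\vep_j$. If $\vep_{j+1}<\vep\le\vep_j$, then \eqref{eq:scales} shows that $\alpha=\alpha_{j+1}$ has the required properties.
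\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:proofC}

Cover $X$ by the interiors of finitely many cubes $Q'_1,\dots,Q'_p$. If $\gamma_1,\dots,\gamma_p$ are close enough to the identity, the cubes $Q_i=\gamma_i(Q'_i)$, endowed with the transported coordinates, still cover $X$.

We treat the cubes one at a time. Let $\Theta_0$ be the identity. Given $\Theta_{i-1}$, put $f_{i-1}=\Theta_{i-1}f\Theta_{i-1}^{-1}$. The rational hyperplane sections of the closure of $Q'_i$ form a countable family of compact nowhere dense sets. By Lemma~\ref{le:thin} and Baire's theorem, we may choose $\gamma_i$ as above so that $Q_i$ is adapted to $f_{i-1}$. Let $\theta_i$ be given by Proposition~\ref{prop:local} for $Q_i$, $f_{i-1}$ and the gauge $\omega/p$, and put $\Theta_i=\theta_i\Theta_{i-1}$. Each $\theta_i$ can be taken arbitrarily close to the identity, so the same is true of $\theta=\Theta_p$.

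Let $\vep$ be small, and let $\alpha_i$ be the corresponding box partition for the cube $Q_i$. By property (1), the partition $\alpha=\bigvee_{i=1}^p\Theta_{i-1}^{-1}(\alpha_i)$ satisfies
$$H(f,\alpha)\le\sum_{i=1}^pH(f_{i-1},\alpha_i)\le\omega(\vep).$$

\noindent\textbf{Claim}: \emph{The elements of $\theta(\alpha)$ have diameter at most $\vep$.}

\smallskip

Let $x$ and $y$ belong to one element of $\alpha$. For each $i$, the points $\Theta_{i-1}(x)$ and $\Theta_{i-1}(y)$ belong to a common element $P_i$ of $\alpha_i$. Some $P_i$ is a box, since otherwise no $\theta_i$ would move $x$, and $x$ would lie in none of the cubes $Q_i$. Let $i$ be the last index for which $P_i$ is a box. The maps $\theta_{i+1},\dots,\theta_p$ fix $\Theta_i(x)$ and $\Theta_i(y)$. Hence $\theta(x)$ and $\theta(y)$ both lie in $\theta_i(P_i)$, which proves the claim.

\smallskip

Properties (1) and (2) now give $h(\theta f\theta^{-1},\vep)\le H(f,\alpha)\le\omega(\vep)$. The last assertion of the theorem follows by taking $\omega(\vep)=|\log\vep|^{1/2}$. \qed

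\section{A $C^0$-perturbation lemma along pseudo-orbits}

From now on $n\ge2$. We will use the standard fact that every bijection between two finite subsets of a connected open set $U\subset\RR^n$ extends to a homeomorphism with compact support in $U$. The following consequence goes back to J.~Oxtoby and S.~Ulam \cite{OU}. We include a proof that covers topological manifolds.

\begin{lemma}\label{le:move}
For every neighborhood $\cN$ of the identity there is $\lambda>0$ with the following property. If $a_1,b_1,\dots,a_J,b_J$ are $2J$ distinct points, with $J$ arbitrary and $d(a_j,b_j)<\lambda$ for all $j$, then some $\sigma\in\cN$ satisfies $\sigma(a_j)=b_j$ for all $j$.
\end{lemma}

\begin{proof}
Cover $X$ by compact sets $K_1,\dots,K_p$, each contained in an open set identified with $\RR^n$. For $r>0$, $1\le i\le p$ and $v\in\{0,\frac12\}^n$, consider the family of those open cubes $r(w+v+(0,1)^n)$, $w\in\ZZ^n$, of the $i$th chart which meet $K_i$. Each of these $2^np$ families consists of disjoint sets, and together they cover $X$. Fix $r$ so small that $\cN$ contains every composition of $2^np$ homeomorphisms, each preserving the cubes of one family and fixing all other points. Let $\lambda$ be a Lebesgue number of this cover.

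Assign to each pair $(a_j,b_j)$ a cube containing it. In each cube take a compactly supported homeomorphism which sends $a_j$ to $b_j$ for the pairs assigned to that cube and fixes the points of all other pairs. Composing these maps, one family after another, gives $\sigma$.
\end{proof}

We now realize all the pseudo-orbits through a finite set by a single robust perturbation. The idea of folding a segment and then thickening it is Yano's \cite{Yano}, and the use of crossing paths is in the spirit of \cite{KY}.

\begin{proposition}\label{prop:trace}
Let $f\in\Homeo(X)$ and let $\cN$ be an open neighborhood of $f$. There is $\lambda>0$ such that, for every finite set $E\subset X$ and every $\xi>0$, some nonempty open set $\cO\subset\cN$ has the following property. If $g\in\cO$ and $e_0,\dots,e_{m-1}\in E$ satisfy $d(f(e_i),e_{i+1})<\lambda$ for $0\le i<m-1$, then there is $x\in X$ with $d(g^i(x),e_i)<\xi$ for $0\le i<m$.
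\end{proposition}

\begin{proof}
Choose a neighborhood $\cN_0$ of the identity such that $\sigma_2\sigma_1f\kappa\in\cN$ whenever $\sigma_1,\sigma_2,\kappa\in\cN_0$. Let $\lambda$ be given by Lemma~\ref{le:move} for $\cN_0$. An \emph{arrow} is a pair $j=(e,e')\in E\times E$ with $d(f(e),e')<\lambda$.

Take pairwise disjoint open neighborhoods $V_e$ of the points $e\in E$, each homeomorphic to $\RR^n$ and of diameter less than $\xi$. We take them so small that $d(f(x),x')<\lambda$ whenever $(e,e')$ is an arrow, $x\in V_e$ and $x'\in V_{e'}$. We also require that $\cN_0$ contain every homeomorphism which preserves each $V_e$ and fixes all other points. In coordinates $z=(z',z_n)\in\RR^{n-1}\times\RR$ on $V_e$, set
$$R_e=[-1,1]^n,\qquad U_e=(-1,1)^{n-1}\times\RR.$$

\noindent\textbf{Step 1: Folding the axes.} For each arrow $j=(e,e')$ choose a point $p_j$ on the axis $\{0\}\times(-1,1)$ of $R_e$ and a point $b_j\in U_{e'}$, in such a way that all the points $f(p_j)$ and $b_j$ are distinct. Lemma~\ref{le:move} gives $\sigma_1\in\cN_0$ with $\sigma_1f(p_j)=b_j$. Around the points $p_j$ choose pairwise disjoint segments $I_j=\{0\}\times[t_j^-,t_j^+]$ of the axes, with $t_j^-<t_j^+$, such that $\sigma_1f(I_j)\subset U_{e'}$.

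Next take $\sigma_2\in\cN_0$, preserving each $U_e$ and fixing all other points, which sends every point $\sigma_1f(0,t_j^-)$ into $\{z_n<-1\}$ and every point $\sigma_1f(0,t_j^+)$ into $\{z_n>1\}$. We still have $\sigma_2\sigma_1f(I_j)\subset U_{e'}$.

\medskip
\noindent\textbf{Step 2: Thickening.} For $0<t<1$, let $\kappa\in\cN_0$ be a homeomorphism compactly supported in $\bigcup_eV_e$ with $\kappa(z',z_n)=(tz',z_n)$ on each $R_e$. Put $S_j=[-1,1]^{n-1}\times[t_j^-,t_j^+]\subset R_e$. If $t$ is small, then $g=\sigma_2\sigma_1f\kappa\in\cN$ satisfies, for every arrow $j=(e,e')$,
\begin{equation}\label{eq:cross}
g(S_j)\subset U_{e'},\quad g\big(S_j\cap\{z_n=t_j^-\}\big)\subset\{z_n<-1\},\quad g\big(S_j\cap\{z_n=t_j^+\}\big)\subset\{z_n>1\}.
\end{equation}
Let $\cO$ be the set of all $g\in\cN$ satisfying \eqref{eq:cross}. It is open and nonempty.

\medskip
\noindent\textbf{Step 3: Tracing.} A \emph{crossing} of $R_e$ is a path in $R_e$ from $\{z_n=-1\}$ to $\{z_n=1\}$. Let $g\in\cO$ and let $j=(e,e')$ be an arrow. Every crossing of $R_e$ has a subpath in $S_j$ from $\{z_n=t_j^-\}$ to $\{z_n=t_j^+\}$. By \eqref{eq:cross}, the image of this subpath under $g$ has a subpath which is a crossing of $R_{e'}$. By induction, if all the pairs $(e_i,e_{i+1})$ are arrows, then some point $x$ satisfies $g^i(x)\in R_{e_i}\subset V_{e_i}$ for $0\le i<m$.
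\end{proof}

\section{Separating sets}

We show that $\Lambda$ bounds the entropy of $f$ from above, up to a term independent of $\vep$, and bounds the entropy of suitable perturbations of $f$ from below.

\begin{proposition}\label{prop:upper}
For all $f\in\Homeo(X)$ and $\delta,\vep>0$,
$$h(f,2\vep)\le h(f,\delta/3)+\Lambda(f,\delta,\vep).$$
\end{proposition}

\begin{proof}
Take a finite partition of unity $(\chi_l)$ whose supports have diameter less than $\delta/4$, and a point $x_l$ in each support. If $\chi_l(x)>0$, then $B(x,\delta/2)\subset B(x_l,3\delta/4)\subset B(x,\delta)$. So the continuous function $\varphi=\sum_l\chi_l\,\log N(B(x_l,3\delta/4),\vep)$ satisfies
$$\log N(B(x,\delta/2),\vep)\le\varphi(x)\le\log N(B(x,\delta),\vep).$$
The space $X$ is covered by $s(f,m,\delta/3)$ sets of the form $\{x\colon d_m(x,y)\le\delta/3\}$. The $i$th image of such a set lies in $B(f^i(y),\delta/2)$, which is covered by at most $e^{\varphi(f^i(y))}$ sets of diameter at most $2\vep$. Therefore
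$$\log s(f,m,2\vep)\le\log s(f,m,\delta/3)+\max_{y\in X}\sum_{i=0}^{m-1}\varphi(f^i(y)).$$
As $m\to\infty$, every weak$^*$ limit of the empirical measures of the maximizing orbit segments is invariant. So the upper limit of the last term divided by $m$ is at most $\sup_\mu\int\varphi\,d\mu\le\Lambda(f,\delta,\vep)$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $f\in\Homeo(X)$ and let $\cN$ be an open neighborhood of $f$. There is $\delta\in(0,1)$ such that, for every $\vep>0$, the inequality $h(g,\vep)\ge\Lambda(f,\delta,5\vep)$ holds for all $g$ in a nonempty open subset of $\cN$.
\end{proposition}

\begin{proof}
Let $\lambda$ be given by Proposition~\ref{prop:trace}. Choose $\delta<\min\{1,\lambda/4\}$ such that $d(x,y)<2\delta$ implies $d(f(x),f(y))<\lambda/2$. Given $\vep$, put $\xi=\min\{\vep,\delta\}$ and take a finite set $E$ meeting every ball of radius $\xi$. Let $\cO\subset\cN$ be the corresponding open set, and let $g\in\cO$.

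Fix an $f$-invariant probability measure $\mu$ and $m\ge1$. By invariance, some $x\in X$ satisfies
$$\sum_{i=0}^{m-1}\log N(B(f^i(x),\delta),5\vep)\ge m\int\log N(B(y,\delta),5\vep)\,d\mu(y).$$
In $B(f^i(x),\delta)$ choose $N(B(f^i(x),\delta),5\vep)$ points more than $5\vep$ apart, and replace each of them by a point of $E$ at distance less than $\xi$. This gives a set $E_i\subset E\cap B(f^i(x),2\delta)$ of the same cardinality, whose points are more than $3\vep$ apart.

Every sequence $(e_i)\in E_0\times\dots\times E_{m-1}$ satisfies $d(f(e_i),e_{i+1})<\lambda/2+2\delta<\lambda$, so it is traced within $\xi$ by an orbit of $g$. The initial points of these orbits form an $(m,\vep)$-separated set for $g$. Hence
$$\frac1m\log s(g,m,\vep)\ge\frac1m\sum_{i=0}^{m-1}\log\#E_i\ge\int\log N(B(y,\delta),5\vep)\,d\mu(y).$$
Since $m$ and $\mu$ are arbitrary, the proposition follows.
\end{proof}

For a Riemannian distance this construction uses about $(\delta/\vep)^n$ symbols at each step, as do the conservative horseshoes of \cite{LR}.

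\section{Proof of Theorem~\ref{thm:A}}

Replacing $\omega(\vep)$ by $\min\{\omega(\vep),|\log\vep|\}$, we may assume that $\omega(\vep)\le|\log\vep|$. For $K\in\mathbb N$, let $\mathcal L_K$ be the interior of
$$\big\{g\in\Homeo(X)\colon\ h(g,\vep)<\omega(\vep)/K\ \text{ for some }\vep<1/K\big\}.$$
By Theorem~\ref{thm:C}, the maps $g$ such that $h(g,\vep)\le\sqrt{\omega(3\vep)}$ for all small $\vep$ are dense. Such a map satisfies $h(g,\vep)<\omega(3\vep)/K$ for all small $\vep$, so it belongs to $\mathcal L_K$ by property (3). Thus $\bigcap_K\mathcal L_K$ is residual. Its elements satisfy $\liminf_{\vep\to0}h(f,\vep)/\omega(\vep)=0$, and in particular $\lmdim(X,f,d)=0$.

\smallskip

We turn to the upper metric mean dimension. Proposition~\ref{prop:upper} gives $\umdim(X,f,d)\le\Delta(X,f,d)$ for every $f$. For $a\in\mathbb Q$ and $K\in\mathbb N$, let $\mathcal U_{a,K}$ be the interior of
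$$\big\{g\in\Homeo(X)\colon\ h(g,\vep)>a\,|\log\vep|\ \text{ for some }\vep<1/K\big\}.$$
The boundary of an open set is closed and nowhere dense, so
$$\mathfrak R=\bigcap_K\mathcal L_K\ \setminus\ \bigcup_{a,K}\partial\,\mathcal U_{a,K}$$
is residual. Take $f\in\mathfrak R$, a rational $a<\Delta(X,f,d)$ and $K\in\mathbb N$. For every $\delta>0$ there is $\vep<1/K$ with $\Lambda(f,\delta,5\vep)>a|\log\vep|$. By Proposition~\ref{prop:lower}, every neighborhood of $f$ meets $\mathcal U_{a,K}$. Since $f$ is not on the boundary of this set, it belongs to it. As $K$ is arbitrary, $\umdim(X,f,d)\ge a$. Letting $a$ increase to $\Delta(X,f,d)$ ends the proof. \qed

\begin{remark}\label{rmk:example}
The generic value can really depend on $f$. Let $d_0$ be the round distance on the sphere $S^n$, and let $u$ be a nonconstant smooth function vanishing near both poles. Put
$$d(x,y)=d_0(x,y)+|u(x)-u(y)|^{1/2}.$$
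For every $f$ close to a north--south map, the invariant measures are supported in small neighborhoods of the poles, where $d=d_0$. So $\Delta(S^n,f,d)=n$. On the other hand, $S^n$ and the balls centered at regular points of $u$ have box dimension $n+1$. So $\Delta(S^n,f,d)=n+1$ whenever $f$ fixes a regular point of $u$. By Brouwer's theorem this happens on the open set of maps which send a given closed disk of regular points into its interior.
\end{remark}

\section{Proof of Theorem~\ref{thm:B}}

For a Riemannian distance there is a constant $C>0$ such that
$$\big|\log N(B(x,\delta),\vep)-n\log(\delta/\vep)\big|\le C\qquad\text{for all }x\in X\text{ and }0<\vep\le\delta\le1.$$
Consequently, for every $f\in\Homeo(X)$ and the same range of $\vep$ and $\delta$,
\begin{equation}\label{eq:regular}
\big|\Lambda(f,\delta,\vep)-n\log(\delta/\vep)\big|\le C.
\end{equation}

Let $f$ belong to the set $\mathfrak R$ of Theorem~\ref{thm:A}. Then the first limit in \eqref{eq:B2} vanishes. Also $h(f,\vep)\to+\infty$, because this function is monotone and $\umdim(X,f,d)=n$. By Proposition~\ref{prop:upper} and \eqref{eq:regular}, for every $\delta\in(0,1)$,
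$$\liminf_{\vep\to0}\big(n|\log\vep|-h(f,\vep)\big)\ \ge\ n|\log\delta|-h(f,\delta/3)-C-n\log2.$$
Since $\lmdim(X,f,d)=0$, the right-hand side is unbounded above as $\delta\to0$. This proves \eqref{eq:B1}.

\smallskip

Finally, let $\mathcal V_K$ be the interior of
$$\big\{g\in\Homeo(X)\colon\ n|\log\vep|-h(g,\vep)<\omega(\vep)/K\ \text{ for some }\vep<1/K\big\}.$$
Let $\cN$ be any nonempty open set. By Proposition~\ref{prop:lower} and \eqref{eq:regular}, there is $\delta\in(0,1)$ such that, for each $\vep\le\delta/5$, the inequality
$$n|\log\vep|-h(g,\vep)\le n\log(5/\delta)+C$$
holds on a nonempty open subset of $\cN$. The right-hand side is less than $\omega(\vep)/K$ when $\vep$ is small. So $\mathcal V_K$ is dense. On the residual set $\mathfrak R\cap\bigcap_K\mathcal V_K$, the second limit in \eqref{eq:B2} is at most zero, and by \eqref{eq:B1} it is not negative. \qed

\end{document}
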